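\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[english]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage[bookmarks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\av}[2]{\big\langle #1\big\rangle_{#2}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\title{An elementary proof of the Lebesgue point theorem for entropy solutions
to the eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lamy and Marconi proved that an entropy solution of the planar eikonal equation
has a Lebesgue point at $\mathcal H^1$-almost every point where the density of
its entropy dissipation decays algebraically. We give a short proof that starts
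from the kinetic equation and uses neither a Lagrangian representation nor the
structure theorem of De~Lellis and Otto. It also shows that the exceptional set
is at most countable.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be open, and let $m\colon\Omega\to\R^2$ satisfy
\begin{align}\label{e:eik}
\nabla\cdot m=0\quad\text{in }\mathcal D'(\Omega),\qquad |m|=1\quad\text{a.e.}
\end{align}
The solutions of this eikonal equation that appear as limits of sequences with
bounded Aviles--Giga energy are \emph{entropy solutions}: their entropy
productions are measures \cite{ADM,DKMO}. By \cite{GL}, this property can be
expressed through the kinetic equation of \cite{JP},
\begin{align}\label{e:kin}
e^{is}\cdot\nabla_x\mathbf 1_{m(x)\cdot e^{is}>0}=\partial_s\sigma,
\qquad \sigma\in\mathcal M_{\loc}(\Omega\times\T),\quad \T=\R/2\pi\Z,
\end{align}
which we take as the definition. The \emph{dissipation} is the measure
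$\nu(A)=|\sigma|(A\times\T)$ on $\Omega$.

De~Lellis and Otto \cite{DLO} showed that $m$ has vanishing mean oscillation
(VMO) at $\mathcal H^1$-a.e.\ point where $\nu(B_r(x))=o(r)$, and conjectured
that the Lebesgue property holds there too. Lamy and Marconi
\cite[Theorem~1]{LM} confirmed this at $\mathcal H^1$-a.e.\ point where
$\nu(B_r(x))=o(r^{1+a})$ for some $a>0$. The purpose of this note is to give a
simpler proof of their theorem. It comes out in a slightly stronger form.

\begin{thm}\label{t:leb}
Let $m$ satisfy \eqref{e:eik} and \eqref{e:kin}. There is an at most countable
set $\mathcal V\subset\Omega$ with the following property. If
$x\in\Omega\setminus\mathcal V$ and $\nu(B_r(x))=o(r^{1+a})$ for some $a>0$,
then $x$ is a Lebesgue point of $m$. More precisely, for some
$\bar m\in\mathbb S^1$,
\begin{align}\label{e:rate}
\fint_{B_r(x)}|m-\bar m|=\mathcal O(r^\gamma)\quad\text{as }r\to0^+,
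\qquad \gamma=\frac{a}{140+2a}.
\end{align}
Consequently the non-Lebesgue points of $m$ form a set of Hausdorff dimension
at most $1$.
\end{thm}

The vortex $m(x)=ix/|x|$ has no dissipation, so an exceptional set is
unavoidable. We have not tried to optimize any exponent.

Results of this type were first proved for Burgers' equation \cite{LO} and for
scalar conservation laws \cite{M22}. The proof in \cite{LM} adapts the method of
\cite{M22} and obtains a dichotomy: when the dissipation is small, either local
averages of $m$ vary little, or $m$ takes very different values on large sets.
To make those sets large it uses the Lagrangian representation of \cite{M21}
and a lemma from \cite{LMstab}. To conclude it uses the VMO theorem of
\cite{DLO}. We keep the idea of a dichotomy, but none of these three tools is
needed. Our alternatives are expressed in terms of
\begin{align*}
\omega(x,r)&=\fint_{B_r(x)}\fint_{B_r(x)}|m(y)-m(y')|\,dy\,dy',\\
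V(x,r)&=\frac1{r^3}\int_{B_r(x)}|m(y)\cdot(y-x)|\,dy .
\end{align*}
The first quantity vanishes for a constant, and the second for a vortex centered
at $x$.

\begin{prop}\label{p:dicho}
There is an absolute constant $C_0\geq1$ such that, whenever $h\in(0,1)$,
$B_{3R}(x)\subset\Omega$ and $\nu(B_{3R}(x))\leq h^{140}R$, we have
\begin{align*}
\omega(x,h^2R)\leq C_0h\qquad\text{or}\qquad V(x,R)\leq C_0\sqrt h.
\end{align*}
\end{prop}

This is a quantitative counterpart of the theorem of Jabin, Otto and Perthame
\cite{JOP} that solutions without dissipation are locally Lipschitz or vortices.
Let us first see how it implies Theorem~\ref{t:leb}. Steps 1 and 2 below play
the part of the blow-up analysis in \cite{DLO}.

\begin{proof}[Proof of Theorem~\ref{t:leb}]
Set $\kappa=1/30$, and let $\mathcal V$ be the set of $x\in\Omega$ such that
$V(x,r)\leq\kappa$ for all sufficiently small $r$. We will use twice that
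$\int_{B_1}|p\cdot y|\,dy=4/3$ for $p\in\mathbb S^1$.

\medskip
\noindent\textbf{Step 1.} \emph{The set $\mathcal V$ is at most countable.}
Let $d=|x-x'|>0$, with $B_{2d}(x)$ and $B_{2d}(x')$ contained in $\Omega$.
For a.e.\ $y\in B_d(x)$, expanding in the orthonormal basis $(m(y),im(y))$ gives
\begin{align*}
|(y-x)\wedge(x-x')|&=|(y-x)\wedge(y-x')|\\
&\leq 2d\,\big(|m(y)\cdot(y-x)|+|m(y)\cdot(y-x')|\big).
\end{align*}
Integrating over $B_d(x)$ we find $V(x,2d)+V(x',2d)\geq1/12>2\kappa$. So for
each $n\geq 1$, the points $x$ such that $B_{2/n}(x)\subset\Omega$ and
$V(x,r)\leq\kappa$ for all $r\leq2/n$ are at mutual distance at least $1/n$.
The set $\mathcal V$ is the union of these discrete sets.

\medskip
\noindent\textbf{Step 2.} \emph{The bound $V>\kappa$ propagates to smaller
scales.} Integrate the inequality
\begin{align*}
|m(y')\cdot(y-x)|\leq|m(y)\cdot(y-x)|+r\,|m(y)-m(y')|
\end{align*}
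over $y,y'\in B_r(x)$. This shows that $\omega$ and $V$ cannot both be small:
\begin{align}\label{e:excl}
V(x,r)+\pi\,\omega(x,r)\geq 4/3 .
\end{align}
Now let $x\notin\mathcal V$ satisfy $\nu(B_r(x))=o(r^{1+a})$, and put
$h_0=(\kappa/C_0)^2$ and $b=a/140$. Choose $R_*>0$ such that
$B_{3R_*}(x)\subset\Omega$, $R_*^b\leq h_0$, and $\nu(B_{3R}(x))\leq R^{1+a}$
for $R\leq R_*$. For $R\leq R_*$ and $R^b\leq h\leq h_0$,
Proposition~\ref{p:dicho} gives
\begin{align}\label{e:impl}
V(x,R)>\kappa\quad\Longrightarrow\quad\omega(x,h^2R)\leq C_0h .
\end{align}
Take $h=h_0$. Since $C_0h_0\leq\kappa$, we see from \eqref{e:excl} that
$V(x,R)>\kappa$ implies $V(x,h_0^2R)\geq 4/3-\pi\kappa>\kappa$. As
$x\notin\mathcal V$, there is $R_0\leq R_*$ with $V(x,R_0)>\kappa$. By
induction, $V(x,R_j)>\kappa$ for all the radii $R_j=h_0^{2j}R_0$, $j\geq0$.

\medskip
\noindent\textbf{Step 3.} \emph{Conclusion.} Apply \eqref{e:impl} with $R=R_j$
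and $h=R_j^b$. We obtain $\omega(x,r_j)\leq C_0r_j^\gamma$ along the geometric
sequence $r_j=R_j^{1+2b}$, where $\gamma=b/(1+2b)$. The averages $\bar m_j$ of
$m$ on $B_{r_j}(x)$ satisfy
\begin{align*}
\fint_{B_{r_j}(x)}|m-\bar m_j|\leq\omega(x,r_j),\qquad
|\bar m_{j+1}-\bar m_j|\leq\Big(\frac{r_j}{r_{j+1}}\Big)^2\omega(x,r_j).
\end{align*}
Hence $\bar m_j=\bar m+\mathcal O(r_j^\gamma)$ for some $\bar m$. This gives
\eqref{e:rate}, and $|\bar m|=1$ because $|m|=1$.

Finally, for any $a\in(0,1)$, every non-Lebesgue point outside $\mathcal V$
satisfies $\limsup_{r\to0}\nu(B_r(x))/r^{1+a}>0$. By the standard density
theorem for Radon measures \cite[Theorem~2.56]{AFP}, the set where this upper
density is positive has $\sigma$-finite $\mathcal H^{1+a}$ measure. Letting
$a\to0$ proves the dimension bound.
\end{proof}

\begin{rem*}
A point $x\notin\mathcal V$ is already a Lebesgue point if
$\nu(B_r(x))=\mathcal O(r|\log r|^{-\alpha})$ for some $\alpha>140$. Indeed, the
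induction in Step~2 only needs $\nu(B_r(x))=o(r)$. In Step~3 we can then apply
Proposition~\ref{p:dicho} with $h=j^{-\tau}$ for large $j$, where
$1<\tau<\alpha/140$. The radii $r_j=j^{-2\tau}R_j$ have bounded ratios, and
$\sum_j\omega(x,r_j)<\infty$. The argument does not reach the full conjecture of
\cite{DLO}.
\end{rem*}

Two lemmas enter the proof of Proposition~\ref{p:dicho}. Fix a radial function
$\rho\in C_c^\infty(B_1)$ with $\rho\geq0$ and $\int\rho=1$. Given
$\e\in(0,1)$, write $\rho_\e=\e^{-2}\rho(\cdot/\e)$ and
\begin{align*}
\av{f}{x}=\int\rho_\e(k)f(x+k)\,dk .
\end{align*}
The basic observation of \cite{JOP} is that, without dissipation, $m\cdot\xi$
does not change sign along lines of direction $\xi$. The first lemma is a
mollified form of this fact. For other quantitative forms see \cite{Lor} and
\cite[\S2]{LM}.

\begin{lem}\label{l:line}
Assume $B_3\subset\Omega$ and $\nu(B_3)\leq\e^7$. Let $x,y\in B_1$,
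$p\in\mathbb S^1$, and let $\xi\in\R^2$ satisfy $|\xi|\leq2$ and
$\xi\wedge(y-x)=0$. Then
\begin{align*}
\av{\,[(p\cdot\xi)(m\cdot\xi)]_-}{y}\lesssim\av{|m-p|}{x}+\e .
\end{align*}
\end{lem}

The second lemma guarantees that the right-hand side is small for most $x$ when
$p=m(x)$.

\begin{lem}\label{l:transl}
Assume $B_3\subset\Omega$ and $\nu(B_3)\leq1$. Then, for $|k|\leq1$,
\begin{align*}
\int_{B_1}|m(x+k)-m(x)|^4\,dx\lesssim|k| .
\end{align*}
\end{lem}

Lemma~\ref{l:transl} is not new: the optimal estimate, with exponent $3$ in
place of $4$, is in \cite{GL}. We include a short proof of this weaker version
so that the note is self-contained.

Suppose that $m$ takes different values at two nearby points. Following two
crossing lines, as in \cite{JOP} and \cite[\S2]{LM}, one finds two places where
$m$ takes nearly opposite values. In \cite{LM} those values are obtained only on
a small fraction of a ball, and Lagrangian curves serve to enlarge that set.
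Here we mollify at a scale $\e$ far below the radius on which the oscillation is
measured. By Lemma~\ref{l:transl}, the opposite values then fill almost all of
two balls of radius $\e$. Straight lines issued from these two balls are enough
to reveal a vortex.

We prove Proposition~\ref{p:dicho} in Section~\ref{s:dicho}, and the two lemmas
in Section~\ref{s:lemmas}.

\subsection*{Notations.}
We identify $\R^2$ with $\mathbb C$, and write $e_1,e_2$ for the canonical basis,
$v\wedge w=v_1w_2-v_2w_1$, $t_\pm=\max(\pm t,0)$ and $B_r=B_r(0)$. The Lebesgue
measure of $A$ is $|A|$. Constants implied by $\lesssim$ are absolute. We fix a
Borel representative of $m$ with $|m|=1$ everywhere.

\section{Proof of Proposition~\ref{p:dicho}}\label{s:dicho}

The map $m(x+R\,\cdot)$ is an entropy solution with dissipation
$A\mapsto\nu(x+RA)/R$, so we may take the ball to be centered at $0$ and $R=1$.
Since $\omega\leq2$, we may also assume $h\leq1/10$. Set $\e=h^{20}$. Then
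$\nu(B_3)\leq\e^7$ and both lemmas apply. By Lemma~\ref{l:transl} and Jensen's
inequality, the function $\eta(x)=\av{|m-m(x)|}{x}$ satisfies
\begin{align}\label{e:eta}
\int_{B_1}\eta^4\lesssim h^{20}.
\end{align}
Therefore the set $X=B_{h^2}\cap\{\eta\leq h^3\}$ satisfies
$|B_{h^2}\setminus X|\lesssim h^8\lesssim h\,|B_{h^2}|$. If
$|m(x)-m(x')|\leq4h$ for all $x,x'\in X$, it follows that
$\omega(0,h^2)\lesssim h$, which is the first alternative. So we assume that
there are $x,x'\in X$ with $|m(x)-m(x')|>4h$, and we prove the second.

\medskip
\noindent\textbf{Step 1.} \emph{Two opposite values.}
The angle between $m(x)$ and $m(x')$ lies in $[4h,\pi]$. After rotating the
coordinates, and exchanging $x$ and $x'$ if necessary, we have
\begin{align*}
m(x)=e^{i(\pi/2-2h)},\qquad m(x')=e^{i\beta},\qquad
\frac\pi2+2h\leq\beta\leq\frac{3\pi}2-2h .
\end{align*}
The directions $\xi=e^{-ih}$ and $\xi'=e^{ih}$ thus satisfy
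$m(x)\cdot\xi=\sin h$ and $m(x')\cdot\xi'\leq-\sin h$. The lines $x+\R\xi$ and
$x'+\R\xi'$ meet at a point $z$ with
\begin{align*}
|z|\leq|x|+\frac{|x-x'|}{\sin 2h}\leq3h .
\end{align*}
Apply Lemma~\ref{l:line} from $x$ to $z$ with $p=m(x)$, and from $x'$ to $z$
with $p=m(x')$. Since $\eta\leq h^3$ at $x$ and $x'$, dividing by $\sin h$ gives
\begin{align*}
\av{g}{z}\lesssim h^2,\qquad\text{where }g=(m\cdot\xi)_-+(m\cdot\xi')_+ .
\end{align*}
On the other hand,
\begin{align*}
g\geq\max(-m\cdot\xi,\,m\cdot\xi')=|m_1|\cos h+m_2\sin h,
\end{align*}
so that $|m_1|\lesssim h+g$ and $(m_2)_+\lesssim g/h$. Using
$1-|m_2|\leq|m_1|$, we deduce
\begin{align*}
|m+e_2|\leq|m_1|+1+m_2\leq2|m_1|+2(m_2)_+\lesssim h+g/h .
\end{align*}
We average this around $z$. Recalling that $|m(x)-e_2|\leq2h$ and
$\eta(x)\leq h^3$, we arrive at
\begin{align}\label{e:opposite}
\av{|m-e_2|}{x}\lesssim h,\qquad\av{|m+e_2|}{z}\lesssim h,
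\qquad|x|,|z|\leq3h .
\end{align}

\medskip
\noindent\textbf{Step 2.} \emph{The vortex.}
Fix $y\in B_1$. Apply Lemma~\ref{l:line} from $x$ to $y$ with $p=e_2$ and
direction $y-x$, and from $z$ to $y$ with $p=-e_2$ and direction $y-z$. Both
directions are within $3h$ of the vector $y$, and replacing them by $y$ changes
the left-hand sides by $\mathcal O(h)$. So \eqref{e:opposite} yields
\begin{align*}
\av{\,[y_2\,(m\cdot y)]_-}{y}\lesssim h
\qquad\text{and}\qquad
\av{\,[y_2\,(m\cdot y)]_+}{y}\lesssim h,
\end{align*}
where the vector $y$ is held fixed in the averages. Adding these, we get
$|y_2|\av{|m\cdot y|}{y}\lesssim h$. As $\av{|m\cdot y|}{y}\leq1$, it follows
that
\begin{align*}
|m(y)\cdot y|\leq\av{|m\cdot y|}{y}+\eta(y)
\lesssim\sqrt{h/|y_2|}+\eta(y).
\end{align*}
Integrating over $B_1$ and using \eqref{e:eta}, we conclude that
$V(0,1)\lesssim\sqrt h$. \qed

\section{Proofs of Lemma~\ref{l:line} and Lemma~\ref{l:transl}}\label{s:lemmas}

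For $\psi\in C^\infty(\T)$ and $q\in\mathbb S^1$, let
$\Phi_\psi(q)=\int_\T\psi(s)e^{is}\,\mathbf 1_{q\cdot e^{is}>0}\,ds$. Testing
\eqref{e:kin} with $\psi$ gives the inequality between measures
\begin{align}\label{e:ent}
|\nabla\cdot\Phi_\psi(m)|\leq\|\psi'\|_\infty\,\nu .
\end{align}
Nothing else about the equation is used below.

\begin{proof}[Proof of Lemma~\ref{l:line}]
The left-hand side is even and $2$-homogeneous in $\xi$, so we may assume that
$\xi=e^{is_0}$ and $p\cdot\xi\geq0$. Choose $\psi\geq0$ supported in
$[s_0-\e^2,s_0+\e^2]$, with $\int\psi=1$ and $|\psi'|\lesssim\e^{-4}$, and set
\begin{align*}
H(q)=\int_\T\psi(s)\,\mathbf 1_{q\cdot e^{is}\leq0}\,ds\in[0,1].
\end{align*}
Since $|e^{is}-\xi|\leq\e^2$ on the support of $\psi$, we have
$|\Phi_\psi-(1-H)\xi|\leq\e^2$. Together with \eqref{e:ent}, this shows that in
$B_1$,
\begin{align*}
\big|\xi\cdot\nabla\av{H(m)}{}\big|
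\leq\|\rho_\e\|_\infty\|\psi'\|_\infty\,\nu(B_2)+\e^2\|\nabla\rho_\e\|_{L^1}
\lesssim\e .
\end{align*}
The segment $[x,y]\subset B_1$ is parallel to $\xi$, so
$\av{H(m)}{y}\leq\av{H(m)}{x}+C\e$. Moreover $H(q)=1$ if $q\cdot\xi\leq-\e^2$,
and $H(q)=0$ if $q\cdot\xi>\e^2$. Hence, for all $q\in\mathbb S^1$,
\begin{align*}
(q\cdot\xi)_-\leq H(q)+\e^2
\qquad\text{and}\qquad
(p\cdot\xi)H(q)\leq|q-p|+\e^2 .
\end{align*}
We use the first inequality around $y$ and the second around $x$:
\begin{align*}
(p\cdot\xi)\av{(m\cdot\xi)_-}{y}
\lesssim(p\cdot\xi)\av{H(m)}{x}+\e
\lesssim\av{|m-p|}{x}+\e .
\end{align*}
This is the claimed estimate.
\end{proof}

The proof of Lemma~\ref{l:transl} combines a determinant inequality of Lorent
and Peng \cite{LP} for the two Jin--Kohn entropies \cite{JK} with a div-curl
estimate for finite differences. Arguments of this kind appear in
\cite{GP,GL,LLP}.

\begin{proof}[Proof of Lemma~\ref{l:transl}]
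Write $D^kf=f(\cdot+k)-f$. We first show that, if $F,G\colon\R^2\to\R^2$ are
bounded and compactly supported, and their divergences are measures, then
\begin{align}\label{e:divcurl}
\Big|\int D^kF\wedge D^kG\Big|
\leq2|k|\,\Big(\|G\|_\infty|\nabla\cdot F|(\R^2)
+\|F\|_\infty|\nabla\cdot G|(\R^2)\Big).
\end{align}
By mollification and rotation, we may assume that $F,G$ are smooth and
$k=|k|e_1$. Let $P=\int_0^{|k|}F(\cdot+te_1)\,dt$ and
$Q=\int_0^{|k|}G(\cdot+te_1)\,dt$. Then
\begin{align*}
D^kF\wedge D^kG&=\partial_1P\wedge\partial_1Q\\
&=(\nabla\cdot P)\,\partial_1Q_2-(\nabla\cdot Q)\,\partial_1P_2
+\nabla P_2\wedge\nabla Q_2 .
\end{align*}
The last term is a Jacobian of compactly supported functions and has zero
integral. Since $\|\nabla\cdot P\|_{L^1}\leq|k|\,\|\nabla\cdot F\|_{L^1}$ and
$|\partial_1P|\leq2\|F\|_\infty$, and likewise for $Q$, this proves
\eqref{e:divcurl}.

Next, let $\Sigma_1$ and $\Sigma_2$ be the maps $\Phi_\psi$ given by
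$\psi(s)=\cos2s$ and $\psi(s)=\sin2s$. From
$\int_\T e^{ins}\mathbf 1_{q\cdot e^{is}>0}\,ds=\frac2n\sin(\frac{n\pi}2)\,q^n$,
for $n=-1$ and $n=3$, we find
\begin{align*}
\Sigma_1(q)=\bar q-\tfrac13q^3,\qquad\Sigma_2(q)=i\big(\bar q+\tfrac13q^3\big).
\end{align*}
If $p,q\in\mathbb S^1$ and $d=|p-q|\leq 2$, then
$|p^3-q^3|=d\,|1+2p\cdot q|=d\,|3-d^2|$. Since
$(v-w)\wedge i(v+w)=|v|^2-|w|^2$, we obtain
\begin{align}
\big(\Sigma_1(p)-\Sigma_1(q)\big)\wedge\big(\Sigma_2(p)-\Sigma_2(q)\big)
&=d^2-\tfrac19d^2(3-d^2)^2\nonumber\\
&=\tfrac19d^4(6-d^2)\geq\tfrac29d^4 .\label{e:det}
\end{align}

Finally, fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and take
$F=\zeta\Sigma_1(m)$ and $G=\zeta\Sigma_2(m)$. By \eqref{e:ent} and
$\nu(B_3)\leq1$, the right-hand side of \eqref{e:divcurl} is $\lesssim|k|$. The
fields $D^kF$ and $D^kG$ are supported in $B_3$, and differ by
$\mathcal O(|k|)$ from $\zeta D^k[\Sigma_1(m)]$ and $\zeta D^k[\Sigma_2(m)]$.
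Therefore \eqref{e:det} gives
\begin{align*}
\frac29\int\zeta^2|D^km|^4\leq\int D^kF\wedge D^kG+C|k|\lesssim|k|,
\end{align*}
and the lemma follows.
\end{proof}

\end{document}
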